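\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Real zeros of Gaussian trigonometric polynomials\\ with an arbitrary spectral measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the real zeros of
\[
f_n(x)=\sum_{k=1}^n a_k\cos(kx)+b_k\sin(kx),
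\]
where $(a_k)$ and $(b_k)$ are independent copies of a stationary Gaussian sequence whose spectral measure $\mu$ is arbitrary, and possibly purely singular. We give a necessary and sufficient condition for universality. The intensity of the zeros, divided by $n$, converges in total variation to the same limit as for independent coefficients if and only if
\[
\sigma^2(y)=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log (P_y*\mu)(x)\,dx\Big)
\]
varies slowly as $y\to0$, where $P_y$ is the Poisson kernel. The number of zeros is then almost surely equivalent to $2n/\sqrt3$. We also give a necessary and sufficient condition for the law of large numbers. Unless $\mu$ is a point mass, the number of zeros differs from its mean by $o(n)$ in probability if and only if
\[
\int\frac{\mu(du)}{|x-u|^2}=+\infty\quad\text{for almost every }x.
\]
When this fails and the correlations tend to zero, we identify the random limit. In particular, the non-universal constant found by Angst, Pautrel and Poly for vanishing spectral densities is the mean of a non-degenerate random variable.
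\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction}

A trigonometric polynomial of degree $n$ with independent standard Gaussian coefficients has about $2n/\sqrt3$ real zeros on average \cite{Dun66}. The constant is the same for much more general independent coefficients \cite{Fla17,NV22}. This article determines, for stationary Gaussian coefficients, which correlations preserve the behavior of the independent case and which destroy it.

\medskip
We write $\T=\R/2\pi\mathbb Z$, $m$ for the normalized Lebesgue measure on $\T$, and $|x-u|$ for the distance on $\T$. Let $(a_k)_{k\ge1}$ and $(b_k)_{k\ge1}$ be independent centered Gaussian sequences with
\[
\E[a_ka_l]=\E[b_kb_l]=\rho(k-l),\qquad \rho(k)=\int_\T e^{-iku}\mu(du).
\]
The spectral measure $\mu$ is a symmetric probability measure, with Lebesgue decomposition $\mu=\psi m+\mu_s$. We set
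\[
f_n(x)=\sum_{k=1}^n a_k\cos(kx)+b_k\sin(kx),\qquad V_n(x)=\E[f_n(x)^2].
\]
The number of zeros of $f_n$ in a Borel set $B\subset\T$ is $\N_n(B)$, and $\N_n=\N_n(\T)$.

\medskip
Angst, Dalmao and Poly \cite{ADP19} proved that $\E[\N_n]/n\to2/\sqrt3$ for continuous spectral densities that are bounded below. The starting point of this work is the article \cite{APP22} by Angst, Pautrel and Poly. They obtained the same limit when $\log\psi\in L^{p}$ for some $p>1$. They made the convergence almost sure when $\mu_s=0$ and $\psi$ has some Besov regularity and a negative moment. For regular densities which may vanish, they found that
\begin{equation}\label{eq.APP}
\lim_{n\to\infty}\frac{\E[\N_n]}n=\frac2{\sqrt3}\,m\{\psi>0\}+\sqrt2\,m\{\psi=0\}.
\end{equation}
Pautrel \cite{Pau20} showed that the limit can fail to exist when $\mu$ consists of two atoms. Later work gave the variance and the cumulants of $\N_n$ under positivity and regularity assumptions on $\psi$ \cite{Gas21a,Gas21b}, and treated some non-Gaussian sequences with a density bounded below \cite{ANP24}.

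\medskip
These universality theorems give sufficient conditions, and each of them requires $\psi>0$ almost everywhere. As far as we know, no necessary condition was available for a general $\mu$, singular continuous spectral measures had not been treated, and it was not known whether \eqref{eq.APP} describes $\N_n$ itself. We address these questions with no assumption on $\mu$. The answers are not read on the density $\psi$. Universality is governed by an entropy of $\mu$ at scale $1/n$, and concentration by the size of $V_n$ at a typical point.

\subsection{Main results and comments}

For $y>0$ let $P_y(s)=\sinh y/(\cosh y-\cos s)$ be the Poisson kernel, and put
\[
U(x,y)=P_y*\mu(x)=\sum_{k\in\mathbb Z}\rho(k)e^{-|k|y}e^{ikx},\qquad
\sigma^2(y)=\exp\int_\T\log U(x,y)\,m(dx).
\]
By the Kolmogorov--Szeg\H o formula, $\sigma^2(y)$ is the one-step prediction error of a sequence with the damped correlation $\rho(k)e^{-|k|y}$. Let $X$ be uniform on $\T$ and independent of the coefficients, with law $\Prob_X$. Let $g_\infty$ be the centered stationary Gaussian process with covariance $\sin(t)/t$.

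\begin{thm}\label{thm.univ}
For any spectral measure $\mu$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The function $\sigma^2$ varies slowly at zero, that is, $\sigma^2(2y)/\sigma^2(y)\to1$ as $y\to0$.
\item[(b)] The intensity of the zeros is universal:
\[
\lim_{n\to\infty}\ \sup_{B\text{ Borel}}\Big|\frac{\E[\N_n(B)]}n-\frac2{\sqrt3}\,m(B)\Big|=0.
\]
\item[(c)] Almost surely, the process $t\mapsto f_n(X+t/n)/\sqrt{V_n(X)}$ converges in distribution under $\Prob_X$ to $g_\infty$, in the $\mathcal C^1$ topology on compact sets.
\end{enumerate}
If they hold, then almost surely $\N_n(I)/n\to\frac2{\sqrt3}m(I)$ for every arc $I$.
\end{thm}

\begin{rmk}
Szeg\H o's condition $\log\psi\in L^1$ says that $\sigma^2(y)$ has a positive limit, and (a) is much weaker. It holds whenever $\psi>0$ almost everywhere, which covers the universality theorems of \cite{ADP19,APP22}. It also holds for some purely singular measures, see Section \ref{sec.examples}. Statement (b) concerns all Borel sets. We do not characterize the convergence of the single number $\E[\N_n]/n$.
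\end{rmk}

The next two theorems compare $\N_n$ with its mean, whether or not this mean is universal.

\begin{thm}\label{thm.conc}
For every $\eps>0$ there are constants $\delta,c,C>0$, depending only on $\eps$, such that for all $\mu$, $n$ and $M>0$ with $m\{V_n<M\}\le\delta$,
\[
\Prob\Big(\sup_{I\text{ arc}}\big|\N_n(I)-\E[\N_n(I)]\big|>\eps n\Big)\le Ce^{-cM}.
\]
In particular, if $V_n/\log n\to\infty$ in $m$-measure, then $(\N_n-\E[\N_n])/n\to0$ almost surely.
\end{thm}

\begin{rmk}
Under (a) one can take $M=n^{1-o(1)}$. If $\psi>0$ almost everywhere, the Fej\'er--Lebesgue theorem allows $M$ of order $n$. For fixed $\eps$, the exponential concentration proved by Nguyen and Zeitouni \cite{NZ19} for independent coefficients therefore holds for all these Gaussian sequences, with no assumption on the decay of $\rho$.
\end{rmk}

Now consider
\[
G(x)=\int_\T\frac{\mu(du)}{|x-u|^2},\qquad \Gamma=\{x\in\T:\ G(x)<\infty\}.
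\]
The function $G$ is familiar from the Simon--Wolff criterion for rank one perturbations \cite{SW86}. Let $(A(x))_{x\in\Gamma}$ be a measurable centered complex Gaussian field with
\[
\E[A(x)A(x')]=0,\qquad \E[A(x)\overline{A(x')}]=2\int\kappa_x\overline{\kappa_{x'}}\,d\mu,\qquad \kappa_x(u)=\frac{e^{i(x-u)}}{1-e^{i(x-u)}}.
\]
Formally, $A(x)=\sum_{k\ge1}(a_k-ib_k)e^{ikx}$.

\begin{thm}\label{thm.lln}
\begin{enumerate}
\item[(i)] Suppose that $\mu$ is not a point mass. Then $(\N_n-\E[\N_n])/n\to0$ in probability if and only if $m(\Gamma)=0$.
\item[(ii)] Suppose that $\rho(k)\to0$ and $m(\Gamma)>0$. Let $\widetilde A$ be an independent copy of $A$, and set
\[
Y=2\,m\{x\in\Gamma:\ |\widetilde A(x)|>|\Re A(x)|\}.
\]
Then $Y$ is not constant, $\E[Y]=\sqrt2\,m(\Gamma)$, and $(\N_n-\E[\N_n])/n$ converges to $Y-\E[Y]$ in distribution. It does not converge in probability.
\end{enumerate}
\end{thm}

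A point mass is a true exception: $f_n$ is then a Dirichlet kernel times a sinusoid, and $\N_n=2n$.

\begin{cor}\label{cor.APP}
Suppose that $\mu=\psi m$, that $m\{\psi=0\}>0$, and that $G(x)<\infty$ for almost every zero $x$ of $\psi$. Then $\N_n/n$ converges in distribution, but not in probability, to $\frac2{\sqrt3}m\{\psi>0\}+Y$.
\end{cor}

\begin{rmk}
The condition on $G$ holds in the two cases where \eqref{eq.APP} is proved in \cite{APP22}. In their Theorem 1.1 one has $\psi(u)=O(|u-x|^{1+\alpha})$ at almost every zero $x$, and in their Theorem 1.2 almost every zero is interior to the zero set. The right-hand side of \eqref{eq.APP} is thus the mean of a random limit, and that formula has no almost sure version when $m\{\psi=0\}>0$.
\end{rmk}

Where $\psi$ vanishes, the Salem--Zygmund theorem of \cite{APP22} has a degenerate limit, and the authors point out that singular measures call for another normalization. We give one, together with its range of validity.

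\begin{thm}\label{thm.SZ}
If $V_n/\log n\to\infty$ in $m$-measure, then almost surely $f_n(X)/\sqrt{V_n(X)}$ converges in distribution under $\Prob_X$ to a standard Gaussian variable. If $\mu$ is not purely singular, this condition is also necessary.
\end{thm}

We do not claim that the same condition is necessary for the almost sure statement in Theorem \ref{thm.conc}.

\medskip
We look at $f_n$ in a window of size $1/n$ around a uniform point, as in \cite{SZ54,AP21,APP22}. The necessity of (a) comes from an inequality, valid in every degree, which bounds the derivative of an entropy by the excess $L^2$ norm of the Kac--Rice density. Related tools are used for Christoffel--Darboux kernels, namely an entropy function in \cite{BD21} and tangent measures in \cite{ELW24}. Gaussian isoperimetry was applied to nodal counts in \cite{NS09}, and a similar strategy is followed in \cite{NZ19}. Here we combine it with Kolmogorov's inequality for conjugate functions, which does not distinguish singular measures from densities. To exclude clusters of real zeros, we count the non-real zeros as well and use that the total is $2n$. Jensen's formula is a classical tool for this count, see for example \cite{BDFZ20}.

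\medskip
Section \ref{sec.mean} proves the equivalence of (a) and (b). Section \ref{sec.SZ} treats (c) and Theorem \ref{thm.SZ}. Section \ref{sec.nodal} proves Theorems \ref{thm.conc} and \ref{thm.lln}, Corollary \ref{cor.APP} and the last assertion of Theorem \ref{thm.univ}. Three technical lemmas are proved in the Appendix.

\section{Mean nodal asymptotics with an arbitrary spectral measure}\label{sec.mean}

\subsection{Preliminaries on trigonometric kernels and local processes}

Unless stated otherwise, constants do not depend on $\mu$, $n$ or $x$. Convolutions of functions are taken with respect to $m$.

Let $Z_1,Z_2$ be independent isonormal Gaussian processes on the real space $L^2(\mu)$. Extend them by linearity to complex functions and put $Z=Z_1+iZ_2$. Then $\E[Z(\phi)\overline{Z(\phi')}]=2\int\phi\overline{\phi'}d\mu$ and $\E[Z(\phi)Z(\phi')]=0$, so we may assume that
\[
c_k:=a_k-ib_k=Z(e^{-ik\,\cdot}).
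\]
For a complex $h\in L^2(\mu)$, \emph{shifting $Z$ by $h$} means replacing $Z(\phi)$ by $Z(\phi)+\int\phi h\,d\mu$. This is a Cameron--Martin shift of norm $\|h\|=\|h\|_{L^2(\mu)}$, see \cite{Bog98}.

Set $D_n(z)=\sum_{k=1}^ne^{ikz}$ and $F_n(z)=\sum_{k=1}^nc_ke^{ikz}=Z(D_n(z-\cdot))$. The entire extension of $f_n$ is $\frac12(F_n(z)+\overline{F_n(\bar z)})$, whence
\begin{equation}\label{eq.var}
\E|f_n(z)|^2=\frac12\int\big(|D_n(z-u)|^2+|D_n(\bar z-u)|^2\big)\mu(du).
\end{equation}
In particular $V_n=|D_n|^2*\mu$. Likewise $Q_n:=\E[(f_n')^2]=|D_n'|^2*\mu$. For $s\in\T$ and $\zeta\in\mathbb C$ we have
\begin{equation}\label{eq.kernel}
|D_n(s+\zeta/n)|^2\le\frac{Ce^{4|\zeta|}}{n^{-2}+|s|^2},\qquad
|D_n(s)|^2+\frac{|D_n'(s)|^2}{n^2}\ge\frac1{n^{-2}+|s|^2}.
\end{equation}
The first bound follows by summation by parts from $|D_k(s)|\le\min(n,\pi/|s|)$ for $k\le n$. For the second, differentiate $(e^{-is}-1)D_n(s)=1-e^{ins}$ to get $n\le|s||D_n'(s)|+|D_n(s)|$, and apply the Cauchy--Schwarz inequality.

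The natural local scale is therefore
\[
W_n(x)=\int\frac{\mu(du)}{n^{-2}+|x-u|^2}\asymp n\,U(x,1/n).
\]
It increases to $G(x)$ as $n\to\infty$. By \eqref{eq.kernel} and Cauchy's estimates,
\begin{equation}\label{eq.deriv}
|V_n^{(j)}|\le C_jn^jW_n,\qquad |Q_n^{(j)}|\le C_jn^{j+2}W_n\qquad(j\ge0).
\end{equation}

Let $\mathcal H$ be the space of entire functions that are real on $\R$, with the topology of the norms $\|g\|_R=\sup_{|\zeta|\le R}|g(\zeta)|$. Define
\[
g_{n,x}(\zeta)=f_n(x+\zeta/n)/\sqrt{W_n(x)}.
\]
Let $\mathcal K$ be the set of centered Gaussian laws on $\mathcal H$ such that
\begin{equation}\label{eq.K}
\E|g(\zeta)|^2\le Ce^{4|\zeta|}\quad(\zeta\in\mathbb C),\qquad
\E[g(t)^2+g'(t)^2]\ge\frac1{2(1+t^2)}\quad(t\in\R),
\end{equation}
with the constant $C$ of \eqref{eq.kernel}.

\begin{lma}\label{lem.K}
The set $\mathcal K$ is weakly compact and contains the laws of all the $g_{n,x}$. Under each law in $\mathcal K$, the real zeros of $g$ are almost surely simple. The number of zeros in $|\zeta|\le R$ has a second moment bounded by $C_R$. Moreover
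\begin{equation}\label{eq.VW}
\lim_{\delta\to0}\ \sup_{\mu,n}\ m\{V_n\le\delta W_n\}=0.
\end{equation}
\end{lma}

Let $\varphi(t)=(1-|t|/2\pi)_+$. For $g\ne0$ in $\mathcal H$ and $H\ge1$, set
\[
\Phi(g)=\sum_{g(\zeta)=0,\ \zeta\in\R}\varphi(\zeta),\qquad
\Psi_H(g)=\sum_{g(\zeta)=0,\ \zeta\notin\R}\varphi(\Re\zeta)\Big(1-\frac{|\Im\zeta|}H\Big)_+,
\]
where zeros are counted with multiplicity. Since $\int\varphi=2\pi$, Fubini's theorem gives
\begin{equation}\label{eq.count}
\frac{\N_n}n=\int_\T\Phi(g_{n,x})\,m(dx),\qquad
\int_{I^-}\Phi(g_{n,x})\,m(dx)\le\frac{\N_n(I)}n\le\int_{I^+}\Phi(g_{n,x})\,m(dx).
\end{equation}
Here $I^-\subset I\subset I^+$ are obtained by moving the endpoints of the arc $I$ by $2\pi/n$.

\begin{lma}\label{lem.approx}
Let $R=H+10$. The functional $\Phi$ is continuous for $\|\cdot\|_R$ at every $g$ whose real zeros are simple. For every $\eps>0$ there is a bounded $\|\cdot\|_R$-Lipschitz function $\widetilde\Phi$ such that $0\le\widetilde\Phi\le\Phi$ and $\E[\Phi(g)-\widetilde\Phi(g)]\le\eps$ for all laws in $\mathcal K$. The same holds for $\Psi_H$.
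\end{lma}

\begin{lma}\label{lem.smooth}
Let $0<y\le1$. Let $\chi\ge0$ be even, with $\int\chi\,dm=1$ and $\chi(s)\le a/|s|^2$. If $T\in\mathcal C^2(\T)$ satisfies $|T|\le U(\cdot,y)$ and $|T''|\le y^{-2}U(\cdot,y)$, then
\[
|\chi*T-T|\le C\,\frac ay\,U(\cdot,y).
\]
\end{lma}

Finally, the Kac--Rice formula \cite[Chapter 3]{AW09} applies outside the finite set $\{V_n=0\}$, and gives
\begin{equation}\label{eq.KR}
\E[\N_n(B)]=\int_Br_n\,dm+\#(B\cap\{V_n=0\}),\qquad r_n^2=\frac{4Q_n}{V_n}-\Big(\frac{V_n'}{V_n}\Big)^2.
\end{equation}

\subsection{From slow variation to universality}

Put $\Ent(y)=\log\sigma^2(y)$ and $\eta(y)=y\Ent'(y)$. The function $U$ is positive and harmonic in the half-plane $y>0$. Hence $\Delta\log U=-|\nabla\log U|^2$, and $y|\nabla\log U|\le1$ by Harnack's inequality. Since $\Ent'(y)\to0$ as $y\to\infty$,
\begin{equation}\label{eq.dirichlet}
\Ent'(y)=\int_y^\infty\!\!\int_\T|\nabla\log U(x,t)|^2\,m(dx)\,dt.
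\end{equation}
So $\Ent$ is nondecreasing and concave, $0\le\eta\le1$, and
\begin{equation}\label{eq.eta}
\tfrac12\eta(2y)\le\Ent(2y)-\Ent(y)\le\eta(y).
\end{equation}
Condition (a) is thus equivalent to $\eta(y)\to0$.

We say that \emph{$x$ is universal} along a sequence of degrees if $f_n(x+\cdot/n)/\sqrt{V_n(x)}$ converges in distribution in $\mathcal H$ to $g_\infty$ along that sequence. We say that \emph{property (L)} holds if every subsequence has a further subsequence along which almost every $x$ is universal. Let
\[
U_{n,x}(s,t)=\frac{U(x+s/n,\,t/n)}{U(x,1/n)}.
\]

\begin{lma}\label{lem.flat}
If $U_{n,x}\to1$ locally uniformly in the half-plane $t>0$ along a sequence of degrees, then $x$ is universal along it.
\end{lma}

\begin{proof}
Extend $2\pi n\,\mu/U(x,1/n)$ periodically to $\R$, and let $\nu_n$ be its image under $u\mapsto n(u-x)$. Then
\[
U_{n,x}(s,t)=\frac1\pi\int_\R\frac{t\,\nu_n(dv)}{(s-v)^2+t^2}.
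\]
The measures $\nu_n(dv)/(\pi(1+v^2))$ are probability measures on $\R\cup\{\infty\}$. By uniqueness in the Herglotz representation, they converge weakly to the Cauchy law. In particular no mass escapes to infinity.

With $d_n(w)=D_n(w/n)/n$, we have for real $s,s'$
\[
\frac{\E[f_n(x+s/n)f_n(x+s'/n)]}{nU(x,1/n)}=\frac1{2\pi}\Re\int_{(-\pi n,\pi n]}d_n(s-v)\overline{d_n(s'-v)}\,\nu_n(dv).
\]
By \eqref{eq.kernel} the integrand is bounded by $C_{s,s'}/(1+v^2)$. Also $d_n(w)\to\int_0^1e^{i\tau w}d\tau$ locally uniformly. By Plancherel's formula, the right-hand side tends to
\[
\Re\int_0^1e^{i\tau(s-s')}d\tau=\frac{\sin(s-s')}{s-s'}.
\]
In particular $V_n(x)\sim nU(x,1/n)\asymp W_n(x)$, and tightness follows from Lemma \ref{lem.K}.
\end{proof}

\begin{prop}\label{prop.suff}
Along any sequence of degrees, $\eta(1/n)\to0$ implies (L), and (L) implies (b).
\end{prop}

\begin{proof}
By \eqref{eq.dirichlet},
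\[
\int_\T\Big(\int_0^1\!\!\int_1^2|\nabla\log U_{n,x}|^2\,dt\,ds\Big)m(dx)\le\eta(1/n).
\]
If the right-hand side tends to zero, then along a subsequence the inner integral tends to zero for almost every $x$. For such an $x$, the functions $U_{n,x}$ form a normal family by Harnack's inequality. Each limit is harmonic and equal to $1$ on a square, hence everywhere. Lemma \ref{lem.flat} gives (L).

Now let $x$ be universal. The functional $\Phi$ is unchanged when $g$ is multiplied by a constant, so Lemmas \ref{lem.K} and \ref{lem.approx} give
\begin{equation}\label{eq.localmean}
\E[\Phi(g_{n,x})]\to\E[\Phi(g_\infty)]=\frac1{\pi\sqrt3}\int\varphi=\frac2{\sqrt3}.
\end{equation}
The covariance matrix of $(f_n(x),f_n'(x)/n)/\sqrt{V_n(x)}$ tends to $\mathrm{diag}(1,1/3)$, so $r_n(x)/n\to2/\sqrt3$. Under (L) we therefore have $r_n/n\to2/\sqrt3$ in measure. By \eqref{eq.count} and bounded convergence, the total mass $\E[\N_n]/n$ also tends to $2/\sqrt3$. Scheff\'e's lemma, applied to \eqref{eq.KR}, gives (b).
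\end{proof}

\subsection{An inequality for the Kac--Rice density}

Let $\Lambda$ be the Fourier multiplier $\Lambda e^{ikx}=|k|e^{ikx}$. For a positive trigonometric polynomial $V$, set
\[
\mathcal D(V)=-\int_\T\frac{\Lambda V}V\,dm=\frac{d}{dy}\Big|_{y=0}\int_\T\log(P_y*V)\,dm.
\]

\begin{prop}\label{prop.energy}
If $V_n>0$ on $\T$, then $\mathcal D(V_n)\ge0$ and
\[
\int_\T r_n^2\,dm\ \ge\ \frac23(n+1)(2n+1)+\frac{n+1}3\,\mathcal D(V_n).
\]
\end{prop}

The first term on the right is the value of $r_n^2$ for independent coefficients. So independence minimizes the $L^2$ norm of the Kac--Rice density. The lower bound conjectured by Pirhadi \cite{Pir19}, and discussed in \cite{APP22}, concerns the $L^1$ norm, and we make no claim about it.

\begin{proof}
Write $V=V_n$. For $|k|<n$, the $k$-th Fourier coefficient of $V$ is $(n-|k|)\rho(k)$. That of $Q_n$ is
\[
\rho(k)\sum_{l=1}^{n-|k|}l(l+|k|)=(n-|k|)\rho(k)\,\frac{(n+1)(2n+1)-n|k|-k^2}6.
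\]
Hence $6Q_n=(n+1)(2n+1)V-n\Lambda V+V''$. Insert this in \eqref{eq.KR} and use $\int V''/V\,dm=\int(V'/V)^2dm$. This gives
\[
\int r_n^2\,dm=\frac23(n+1)(2n+1)+\frac{2n}3\mathcal D(V)-\frac13\int\Big(\frac{V'}V\Big)^2dm.
\]
The case $n=1$ is trivial, since $V$ is then constant. For $n\ge2$, both assertions follow from
\begin{equation}\label{eq.bernstein}
\int\Big(\frac{V'}V\Big)^2dm\le(n-1)\,\mathcal D(V).
\end{equation}

To prove \eqref{eq.bernstein}, identify $\T$ with the unit circle. By the Fej\'er--Riesz theorem, $V=|p|^2$ for a polynomial $p$ of degree at most $n-1$ with no zero in the closed disk. The function $q(z)=zp'(z)/p(z)$ is analytic near the closed disk and vanishes at $0$. Since $V'/V=-2\Im q$,
\[
\int\Re q\,dm=0,\qquad\int(V'/V)^2dm=2\int|q|^2dm.
\]
Fix $\zeta$ on the circle. The polynomial $(p(z)-p(\zeta))/(z-\zeta)$ has at most $n-1$ coefficients and equals $p'(\zeta)$ at $\zeta$. By the Cauchy--Schwarz inequality,
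\[
|p'(\zeta)|^2\le(n-1)\int\frac{|p(z)-p(\zeta)|^2}{|z-\zeta|^2}\,m(dz).
\]
This is the local Dirichlet integral of $p$ \cite{RS91}. We compute it from the two identities
\begin{gather*}
\Lambda T(\zeta)=2\,\mathrm{p.v.}\!\int\frac{T(\zeta)-T(z)}{|z-\zeta|^2}\,m(dz),\\
|p(z)-p(\zeta)|^2=V(z)-V(\zeta)+2\Re\big[\overline{p(\zeta)}(p(\zeta)-p(z))\big],
\end{gather*}
the first of which is checked on monomials. The integral equals $-\frac12\Lambda V+\Re(\bar p\,\Lambda p)$ at $\zeta$, and $\Lambda p=zp'$. Dividing by $V(\zeta)$, we get
\[
|q|^2\le(n-1)\Big(-\frac{\Lambda V}{2V}+\Re q\Big).
\]
Integration over the circle gives \eqref{eq.bernstein}.
\end{proof}

\subsection{From universality to slow variation}

We now prove that (b) implies (a). Statement (b) gives no control of $r_n$ in $L^2$, because $r_n$ can have tall peaks where $V_n$ is small. We therefore apply Proposition \ref{prop.energy} to a slightly smoothed measure.

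\medskip\noindent\underline{Step 1: the variance is rarely small.}
We claim that, for an absolute constant $\theta>0$, (b) implies
\begin{equation}\label{eq.good}
m\{V_n<\theta^4W_n\}\to0.
\end{equation}
Suppose that $V_n(x)<\theta^4W_n(x)$, and let $g=g_{n,x}$. For small $\theta$, the bounds \eqref{eq.K} and Taylor's formula give
\[
\E[g'(0)^2]\ge\tfrac14,\qquad \E\big[(g(\pm\theta)\mp\theta g'(0))^2\big]\le C\theta^4.
\]
So if $\theta$ is small enough, $g(\theta)$ and $g(-\theta)$ have opposite signs with probability at least $1/2$. The arc $I_x=[x-\theta/n,x+\theta/n]$ then satisfies $\E[\N_n(I_x)]\ge1/2$, while $\frac{2n}{\sqrt3}m(I_x)\le1/4$.

Let $\Delta_n$ be the total variation measure of $\E[\N_n(\cdot)]-\frac{2n}{\sqrt3}m$. By (b), its mass is $o(n)$. Thus
\[
\tfrac14\,m\{V_n<\theta^4W_n\}\le\int\Delta_n(I_x)\,m(dx)=\frac\theta{\pi n}\Delta_n(\T)\to0.
\]

\medskip\noindent\underline{Step 2: smoothing.}
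Let $V_n^y$, $Q_n^y$ and $r_n^y$ be the functions associated with the spectral measure $U(\cdot,y)m$. Then $V_n^y=P_y*V_n$ and $Q_n^y=P_y*Q_n$. Fix a small $\eps>0$ and take $y=\eps/n$. Apply Lemma \ref{lem.smooth} at height $1/n$ with $\chi=P_{\eps/n}$. In view of \eqref{eq.deriv}, it gives
\[
|V_n^y-V_n|+n^{-1}|(V_n^y-V_n)'|+n^{-2}|Q_n^y-Q_n|\le C\eps W_n.
\]
Consider the set where $V_n\ge\theta^4W_n$ and $|r_n/n-2/\sqrt3|\le\eps$. Its measure tends to $1$, by \eqref{eq.good} and (b). On this set, \eqref{eq.KR} and \eqref{eq.deriv} give $(r_n^y/n)^2\le4/3+C\eps$.

Off this set we need only a crude bound. Since $|D_n(s)|^2\ge cn^2$ for $|s|\le1/n$, Harnack's inequality gives
\[
V_n^y=|D_n|^2*U(\cdot,\eps/n)\ge c_\eps W_n\quad\text{on }\T.
\]
Therefore $(r_n^y)^2\le4Q_n^y/V_n^y\le C_\eps n^2$ everywhere. Altogether,
\[
\limsup_n\ n^{-2}\int(r_n^y)^2dm\le\frac43+C\eps.
\]
Set $\Ent_n(y)=\int\log V_n^y\,dm$, so that $\Ent_n'(y)=\mathcal D(V_n^y)$. Proposition \ref{prop.energy} now yields
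\begin{equation}\label{eq.En}
\limsup_n\ n^{-1}\Ent_n'(\eps/n)\le C\eps.
\end{equation}

\medskip\noindent\underline{Step 3: return to the entropy of $\mu$.}
The function $(x,y)\mapsto V_n^y(x)$ is positive and harmonic, so $\Ent_n$ is concave. Fix a large $M$. By concavity,
\[
\Ent_n(2M/n)-\Ent_n(M/n)\le\frac Mn\,\Ent_n'(\eps/n).
\]
Since $\eps$ is arbitrary in \eqref{eq.En}, the upper limit of the left-hand side is at most zero.

The Fej\'er kernel $K_n=|D_n|^2/n$ satisfies $K_n(s)\le\pi^2/(n|s|^2)$, and $|\partial_x^2U|\le Cy^{-2}U$. So for $y=M/n$ and $y=2M/n$, Lemma \ref{lem.smooth} gives
\[
V_n^y=nK_n*U(\cdot,y)=nU(\cdot,y)\,(1+O(1/M)).
\]
Thus $\Ent_n(y)=\log n+\Ent(y)+O(1/M)$ at these two heights. By \eqref{eq.eta},
\begin{equation}\label{eq.final}
\limsup_n\ \eta(2M/n)\le C/M.
\end{equation}
Since $\Ent'$ is nonincreasing, $\eta(y)\le\frac n{n-1}\eta(2M/n)$ for $2M/n\le y\le2M/(n-1)$. Hence $\limsup_{y\to0}\eta(y)\le C/M$ for every large $M$, and (a) follows. \hfill$\square$

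\subsection{Some illustrating examples}\label{sec.examples}

Suppose first that $\psi>0$ almost everywhere. By Fatou's theorem, $U(x,2y)/U(x,y)\to1$ for almost every $x$. This ratio lies in $[1/2,2]$ by Harnack's inequality, so (a) holds by bounded convergence.

\medskip
Next, let $0\le\eps_j\le1/2$, and let $\mu$ be the Riesz product obtained as the weak limit of $\Pi_Jm$, where
\[
\Pi_J(x)=\prod_{j=1}^J\big(1+\eps_j\cos(4^jx)\big).
\]
It is purely singular when $\sum\eps_j^2=\infty$ \cite[Chapter V, \S7]{Zyg}. Write $\mu$ as $\Pi_J$ times the remaining product. With $y=4^{-J}$, this gives
\[
U(x,ty)=\frac1\pi\int_\R\frac t{v^2+t^2}\,\Pi_J(x+vy)\,\nu_{J,x}(dv).
\]
Here $\nu_{J,x}$ is $\pi/2$-periodic with mean density $1$, and its other Fourier coefficients are bounded by $\sup_{j>J}\eps_j$. Treating separately the factors with $4^j|v|y\le1$, we find
\[
C^{-1}(1+|v|)^{-\beta}\le\frac{\Pi_J(x+vy)}{\Pi_J(x)}\le C(1+|v|)^\beta,\qquad\beta=\frac{\log3}{\log4}<1.
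\]
Hence $U(x,4^{-J})\asymp\Pi_J(x)$.
\begin{itemize}
\item Suppose that $\eps_j\to0$. Then the last ratio tends to $1$ for bounded $v$, and $\nu_{J,x}$ tends to Lebesgue measure, both uniformly in $x$. So $U(x,t4^{-J})/\Pi_J(x)\to1$ uniformly for $x\in\T$ and $t\in[1,8]$, and (a) holds. The choice $\eps_j=1/(2\sqrt j)$ gives a purely singular spectral measure for which $\N_n/n\to2/\sqrt3$ almost surely.
\item Suppose that $\eps_j=1/2$ for all $j$. Then $\Ent(4^{-J})=-cJ+O(1)$ with $c>0$, so (a) fails. On the other hand $\Pi_J\ge2^{-J}$ gives $W_n\ge c\sqrt n$. By \eqref{eq.VW} and Theorem \ref{thm.conc}, $\N_n-\E[\N_n]=o(n)$ almost surely, although the intensity is not universal.
\end{itemize}

\section{Salem--Zygmund type Central Limit Theorems}\label{sec.SZ}

\subsection{Concentration of local averages}

We use two classical results. Kolmogorov's inequality \cite[Chapter VII]{Zyg} implies that for every finite complex measure $\nu$ on $\T$ and every $n$,
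\begin{equation}\label{eq.kolmo}
\int_\T\Big|\sum_{k=1}^n\widehat\nu(k)e^{ikx}\Big|^{1/2}m(dx)\le C\|\nu\|_{TV}^{1/2}.
\end{equation}
The Gaussian isoperimetric inequality \cite[Chapter 4]{Bog98} implies that the Cameron--Martin $r$-neighborhood of an event of probability at least $1/2$ has probability at least $1-e^{-r^2/2}$.

\begin{lma}\label{lem.conc}
Let $\Theta:\mathcal H\to[0,L]$ be $L$-Lipschitz for $\|\cdot\|_R$. Let $B\subset\T$ be a Borel set and let $v:B\to[M,\infty)$ be measurable. Set
\[
S=\int_B\Theta\Big(\frac{f_n(x+\cdot/n)}{\sqrt{v(x)}}\Big)m(dx).
\]
Then $\Prob(|S-\E[S]|>\eps)\le Ce^{-cM}$, where $c$ and $C$ depend only on $L$, $R$ and $\eps$.
\end{lma}

\begin{proof}
Shifting $Z$ by $h$ adds to $F_n$ the polynomial $p(z)=\sum_{k=1}^n\widehat{h\mu}(k)e^{ikz}$. By \eqref{eq.kolmo}, $\int|p|^{1/2}dm\le C\|h\|^{1/2}$. Integral means of analytic functions on circles increase with the radius. Applied to $p$ and to the reversed polynomial, this gives
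\[
\int|p(x+iy)|^{1/2}m(dx)\le e^{n|y|/2}\int|p|^{1/2}dm.
\]
Since $|p|^{1/2}$ is subharmonic, we deduce that
\[
\int_\T\sup_{|\zeta|\le R}|p(x+\zeta/n)|^{1/2}m(dx)\le\frac1\pi\int_{|\zeta|\le R+1}\int_\T|p(x+\zeta/n)|^{1/2}m(dx)\,d^2\zeta\le C_R\|h\|^{1/2}.
\]
Also $|\Theta(g_1)-\Theta(g_2)|\le L\min(1,\|g_1-g_2\|_R)\le L\|g_1-g_2\|_R^{1/2}$. So the shift changes $S$ by at most $C_RL(\|h\|^2/M)^{1/4}$. By isoperimetry, a median $S_0$ of $S$ satisfies
\[
\Prob\big(|S-S_0|>C_RL(r^2/M)^{1/4}\big)\le2e^{-r^2/2}\qquad(r>0).
\]
It follows that $|\E[S]-S_0|\le C_{R}LM^{-1/4}$, and the lemma follows.
\end{proof}

\subsection{The functional Central Limit Theorem}

\noindent\underline{(a) implies (c).}
Since $\eta\to0$, we have $\Ent(1/n)=o(\log n)$. Also $\int\log^+U\,dm\le\int U\,dm=1$. Hence $\int\log^-U(\cdot,1/n)\,dm=o(\log n)$. By Markov's inequality and \eqref{eq.VW},
\begin{equation}\label{eq.large}
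m\{V_n<n^{1-\beta}\}\to0\qquad\text{for every }\beta>0.
\end{equation}
Let $\Theta$ be as in Lemma \ref{lem.conc}, and apply that lemma with $v=V_n$ and $B=\{V_n\ge\sqrt n\}$. By (L), the mean of $S$ tends to $\E[\Theta(g_\infty)]$. The Borel--Cantelli lemma then gives, almost surely,
\[
\int_\T\Theta\Big(\frac{f_n(x+\cdot/n)}{\sqrt{V_n(x)}}\Big)m(dx)\to\E[\Theta(g_\infty)].
\]
A countable family of such functions $\Theta$ determines weak convergence on $\mathcal H$, so (c) holds.

\medskip\noindent\underline{(c) implies (b).}
Fix finitely many rational numbers $\lambda_j,t_j$. Let $q_n(x)$ be the variance of
\[
\sum_j\lambda_jf_n(x+t_j/n)/\sqrt{V_n(x)},
\]
and let $q$ be the variance of $\sum_j\lambda_jg_\infty(t_j)$. Taking expectations of characteristic functions in (c), we get $\int e^{-\tau q_n}dm\to e^{-\tau q}$ for all $\tau>0$. The cases $\tau=1,2$ show that $e^{-q_n}\to e^{-q}$ in $L^2(m)$.

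Every subsequence therefore has a further subsequence along which, for almost every $x$, the normalized covariances converge at all rational times to those of $g_\infty$. For such an $x$, any limit point in $\mathcal K$ of the laws of $g_{n,x}$ has covariance $\E[g(0)^2]\sin(s-t)/(s-t)$. By \eqref{eq.K}, $\E[g(0)^2]>0$. So $x$ is universal, and (L) holds. Proposition \ref{prop.suff} gives (b). Statements (a), (b) and (c) are thus equivalent.

\subsection{The one-dimensional Central Limit Theorem}

We prove Theorem \ref{thm.SZ}. For sufficiency, apply Lemma \ref{lem.conc} to bounded Lipschitz functions of $g(0)$. Take $v=V_n$ and $B=\{V_n\ge M_n\}$, where $M_n$ is chosen so that $M_n/\log n\to\infty$ and $m(B)\to1$. Since $f_n(x)/\sqrt{V_n(x)}$ is standard Gaussian, the Borel--Cantelli lemma concludes.

\medskip
For necessity, suppose that $\psi\not\equiv0$ and that $V_n/\log n$ does not tend to infinity in measure. In this proof, constants may depend on $\mu$. We use \eqref{eq.VW} and the bound $V_l\le CW_l\le CW_n$ for $l\le n$. They provide, along a subsequence, sets $B_n$ with
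\[
m(B_n)\ge c,\qquad V_l\le C\log n\ \text{ on }B_n\text{ for all }l\le n.
\]
Choose a Borel set $B$ such that $\mu_s(B)=0$ and such that $w=\psi\ind_B$ is bounded and not almost everywhere zero. Put $\tau^2=\frac14\log n$ and
\[
h_{l,\alpha}(u)=\tau e^{i\alpha+ilu}\ind_B(u).
\]
Let $l$ be uniform among the integers of $[n/2,n]$ and let $\alpha$ be uniform on $\T$, the two being independent of each other and of $Z$. Let $\Prob'$ be the law of $Z$ shifted by $h_{l,\alpha}$. We have $|\widehat w|\le1$ and $\widehat w\in\ell^2$. With $l'$ an independent copy of $l$, the Cameron--Martin formula gives
\[
\E\Big[\Big(\frac{d\Prob'}{d\Prob}\Big)^2\Big]\le\E_{l,l'}\big[e^{\tau^2|\widehat w(l-l')|}\big]\le1+C\tau^2e^{\tau^2}n^{-1/2}\to1.
\]
So the total variation distance between $\Prob'$ and $\Prob$ tends to zero.

Let $T_l=\int\cos(f_l/\sqrt{V_l})\,dm$, and suppose that the almost sure Central Limit Theorem holds. Then $\max_{n/2\le l\le n}|T_l-e^{-1/2}|\to0$ in probability under $\Prob$, hence under $\Prob'$. In particular, the mean of $T_l$ after the shift by $h_{l,\alpha}$ tends to $e^{-1/2}$.

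We now compute this mean. The shift adds $\tau e^{i\alpha+ilx}s_l(x)$ to $F_l(x)$, where $s_l(x)=\sum_{j=0}^{l-1}\widehat w(-j)e^{-ijx}$. Averaging over $Z$ and $\alpha$, we find that the mean equals
\[
e^{-1/2}\,\E_l\int_\T J_0\Big(\frac{\tau|s_l(x)|}{\sqrt{V_l(x)}}\Big)m(dx),\qquad J_0(r)=\int_\T\cos(r\cos\alpha)\,m(d\alpha).
\]
The functions $s_l$ converge in $L^2$ to a function $s$ with $2\Re s=w+\widehat w(0)\ge\widehat w(0)>0$. So on $B_n$, outside a set of measure $o(1)$, the argument of $J_0$ is at least some fixed $r_0>0$. Since $J_0\le1$ and $\sup_{r\ge r_0}J_0(r)<1$, the mean stays below $e^{-1/2}$ by a fixed amount. This is a contradiction. \hfill$\square$

\section{From the local averages to the number of zeros}\label{sec.nodal}

\subsection{Concentration and almost sure asymptotics}

Lemma \ref{lem.conc} applies only to bounded functionals, so it does not see large clusters of zeros. The next lemma leaves no room for them.

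\begin{lma}\label{lem.total}
For all $\mu$, $n$ and $H\ge1$, the variable $\Sigma=\int(\Phi+\Psi_H)(g_{n,x})\,m(dx)$ satisfies
\[
\Sigma\le2,\qquad\E[\Sigma]\ge2-\frac{C+2\log H}H.
\]
\end{lma}

\begin{proof}
Almost surely $c_n\ne0$. Then $f_n(z)=\frac{c_n}2e^{-inz}\prod_{j=1}^{2n}(e^{iz}-e^{iz_j})$, and the zeros $z_j$ are symmetric about the real axis. With $y=H/n$, Fubini's theorem gives
\[
\Sigma=\frac1n\sum_{j=1}^{2n}\Big(1-\frac{|\Im z_j|}y\Big)_+\le2.
\]
By Jensen's formula, for $t\ge0$,
\[
J(t):=\int\log|f_n(x-it)|\,m(dx)=\log\frac{|c_n|}2+\frac12\sum_j\max(t,|\Im z_j|).
\]
Hence $\Sigma=\frac2H(J(y)-J(0))$.

Summing the geometric series, we get $|D_n(s-iy)|\ge(e^H-1)/(|s|+y)$. So by \eqref{eq.var},
\[
\E|f_n(x-iy)|^2\ge ce^{2H}H^{-2}W_n(x).
\]
A complex-valued centered Gaussian variable $\xi$ satisfies $\E\log|\xi|\ge\frac12\log\E|\xi|^2-C$, because its real or its imaginary part carries at least half of the variance. On the real axis, $\E\log|f_n(x)|\le\frac12\log(CW_n(x))$. Therefore $\E[J(y)-J(0)]\ge H-\log H-C$.
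\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.conc}]
Let $0<\eps<1$. Choose $H$ such that $\E[\Sigma]\ge2-\eps$. Take $\widetilde\Phi$ and $\widetilde\Psi_H$ from Lemma \ref{lem.approx}, and let $L\ge1$ bound them and their Lipschitz constants. Set $\delta=\eps/L$. All integrands below are evaluated at $g_{n,x}$. We call an event \emph{likely} if its complement has probability at most $Ce^{-cM}$, with constants depending only on $\eps$.

Suppose that $m\{V_n<M\}\le\delta$. By \eqref{eq.deriv}, $W_n\ge cM$ outside a set of measure at most $\delta$. That set contributes between $0$ and $\eps$ to an integral of $\widetilde\Phi$ or $\widetilde\Psi_H$. By Lemma \ref{lem.conc}, for each fixed Borel set $B$, it is likely that $\int_B\widetilde\Phi\,dm$ and $\int_B\widetilde\Psi_H\,dm$ are within $2\eps$ of their means.

The mean of $\int_\T(\widetilde\Phi+\widetilde\Psi_H)\,dm$ is at least $2-3\eps$. Since $\Sigma\le2$, it is likely that
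\[
0\le\int_\T(\Phi-\widetilde\Phi)\,dm\le2-\int_\T(\widetilde\Phi+\widetilde\Psi_H)\,dm\le7\eps.
\]
So for each fixed $B$, it is likely that $\int_B\Phi\,dm$ is within $10\eps$ of its mean.

Divide $\T$ into $\lceil1/\eps\rceil$ equal arcs, and apply this to all unions of consecutive arcs. Recall that $\E[\Phi(g_{n,x})]\le C$. If $n\ge1/\eps$, then \eqref{eq.count} shows that it is likely that
\[
\sup_I|\N_n(I)-\E[\N_n(I)]|\le C\eps n,
\]
with an absolute constant $C$. If $n<1/\eps$, then $M\le\max V_n\le\eps^{-2}$ and the asserted bound is trivial. Rescaling $\eps$ proves the inequality. The almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

Under (a), the estimate \eqref{eq.large} allows us to take $M=\sqrt n$ in Theorem \ref{thm.conc}. Together with (b), this proves the last assertion of Theorem \ref{thm.univ}.

\subsection{The law of large numbers and the random limit}

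We now prove Theorem \ref{thm.lln}. For $x\in\Gamma$ we have $\kappa_x\in L^2(\mu)$. Let $A_n(x)=Z(e^{-in\,\cdot}\kappa_x)$ for $n\ge0$, in a jointly measurable version, so that $A_0$ has the law of $A$. Set
\[
Y_n=2\,m\{x\in\Gamma:\ |A_n(x)|>|\Re A_0(x)|\},\qquad e_n=\int_{\T\setminus\Gamma}\E[\Phi(g_{n,x})]\,m(dx).
\]

\medskip\noindent\underline{Step 1: a decomposition valid for every $\mu$.}
We show that
\begin{equation}\label{eq.decomp}
\N_n/n-e_n-Y_n\to0\quad\text{in }L^1(\Prob).
\end{equation}
Outside $\Gamma$, $W_n$ increases to infinity. So by Lemma \ref{lem.conc}, $\int_{\T\setminus\Gamma}\widetilde\Phi(g_{n,x})\,m(dx)$ differs from its mean by $o(1)$ in $L^1(\Prob)$. By Lemma \ref{lem.approx}, the same is true with $\Phi$ in place of $\widetilde\Phi$.

Now fix $x\in\Gamma$. For real $t$, as a function of $u$,
\[
D_n(x-u+t/n)-\kappa_x(u)\big(1-e^{in(x-u)+it}\big)\to0\quad\text{in }L^2(\mu).
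\]
Indeed, the convergence holds at each $u\ne x$ by the formula for a geometric sum, and \eqref{eq.kernel} gives the domination $C_t/|x-u|$. Thus $g_{n,x}(t)-\widetilde g_{n,x}(t)\to0$ in $L^2(\Prob)$, where
\[
\widetilde g_{n,x}(t)=\Re\big(A_0(x)-e^{inx+it}A_n(x)\big)/\sqrt{W_n(x)}.
\]
We view this function of $t$ as an element of $\mathcal H$. The pairs $(g_{n,x},\widetilde g_{n,x})$ are tight, and every limit point has the form $(g,g)$ with the law of $g$ in $\mathcal K$. By Lemmas \ref{lem.K} and \ref{lem.approx}, $\Phi(g_{n,x})-\Phi(\widetilde g_{n,x})\to0$ in probability.

The quadratic form $|A_n(x)|^2-(\Re A_0(x))^2$ has positive mean, so it is almost surely non-zero. The function $\widetilde g_{n,x}$ has two real zeros per period when the form is positive, and none when it is negative. Since $\sum_j\varphi(t+2\pi j)=1$,
\[
\Phi(\widetilde g_{n,x})=2\cdot\ind\{|A_n(x)|>|\Re A_0(x)|\}.
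\]
The second moment bound of Lemma \ref{lem.K} turns the convergence in probability into convergence in $L^1(\Prob)$. Integrating over $x\in\Gamma$ and using \eqref{eq.count}, we obtain \eqref{eq.decomp}.

If $m(\Gamma)=0$, then $Y_n=0$, and this proves one half of (i). From now on, $m(\Gamma)>0$ and $\mu$ is not a point mass.

\medskip\noindent\underline{Step 2: a limit in distribution.}
Write $\mu=\mu_p+\mu_c$ for the atomic and continuous parts, and let $\mathcal A$ be the set of atoms. There is a sequence $n_j\to\infty$ such that
\[
e^{-in_ju}\to e^{-iu}\quad\text{for all }u\in\mathcal A,\qquad\widehat{\mu_c}(n_j+k)\to0\quad\text{for all }k\in\mathbb Z.
\]
Indeed, for finitely many atoms and any fixed accuracy, the first condition holds on a set of integers of positive lower density. By Wiener's lemma, the second holds along a set of density one. A diagonal argument concludes. If $\rho(k)\to0$, then $\mathcal A$ is empty and we take $n_j=j$.

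By density of trigonometric polynomials in $L^1(\mu_c)$, we have $\int e^{-in_ju}\phi\,d\mu\to\int e^{-iu}\phi\,d\mu_p$ for every $\phi\in L^1(\mu)$. So the finite-dimensional distributions of $(A_0,A_{n_j})$ converge to those of $(A,\widetilde A)$, where
\[
A(x)=Z(\kappa_x),\qquad\widetilde A(x)=Z(\ind_{\mathcal A}e^{-i\,\cdot}\kappa_x)+Z'(\ind_{\T\setminus\mathcal A}\kappa_x),
\]
and $Z'$ is an independent copy of $Z$. Define $Y$ from this pair as in Theorem \ref{thm.lln}.

The $k$-th moment of $Y_{n_j}$ is an integral over $\Gamma^k$ of probabilities of events. The boundaries of these events are null for the limit law, by the argument on quadratic forms in Step 1. So all moments converge, and $Y_{n_j}\to Y$ in distribution.

\medskip\noindent\underline{Step 3: the limit is not constant.}
Suppose that $Y$ is almost surely constant or, when $\mu_c\ne0$, merely a function of $Z$. We use the identity $\Re\kappa_x=-1/2$ to find a shift which fixes $\Re A$ and moves $\widetilde A$.
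\begin{itemize}
\item If $\mu_c\ne0$, shift $Z'$ by a real constant $t$. Then $A$ is unchanged, and $\Re\widetilde A(x)$ changes by $-t\mu_c(\T)/2$.
\item If $\mu_c=0$, one of $\cos u$ and $\sin u$ is not $\mu$-almost everywhere constant. Let $h$ be this function minus its $\mu$-mean. Then $b=\int he^{-iu}d\mu\ne0$. Shift $Z$ by $th$, with $t$ real. Since $h$ is real with mean zero, $\Re A$ is unchanged. Since $e^{i(x-u)}\kappa_x(u)=\kappa_x(u)-e^{i(x-u)}$, the quantity $\Re(e^{ix}\widetilde A(x))$ changes by $-t\Re(be^{ix})$.
\end{itemize}
In both cases, $|\widetilde A(x)|\to\infty$ as $t\to\infty$ for almost every $x\in\Gamma$, so the shifted value of $Y$ tends to $2m(\Gamma)$. By the Cameron--Martin theorem and our assumption, the shift leaves $Y$ almost surely unchanged. Therefore $Y=2m(\Gamma)$ almost surely. This means that, for almost every $x\in\Gamma$, we have $|\widetilde A(x)|>|\Re A(x)|$ with probability one.

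However, $\mu$ is not a point mass and $\kappa_x$ does not vanish, so
\[
\Big|\int e^{-iu}|\kappa_x|^2d\mu_p\Big|<\int|\kappa_x|^2d\mu.
\]
The vector $(A(x),\widetilde A(x))$ thus has a positive density on $\mathbb C^2$, a contradiction.

\medskip\noindent\underline{Conclusion.}
By \eqref{eq.decomp}, $(\N_n-\E[\N_n])/n$ converges in distribution along $(n_j)$ to the non-constant variable $Y-\E[Y]$. This completes the proof of (i).

If $\rho(k)\to0$, the convergence holds along the whole sequence, and $\widetilde A$ is an independent copy of $A$. With $\xi_1,\xi_2,\xi_3$ independent standard Gaussian variables,
\[
\E[Y]=2m(\Gamma)\,\Prob(\xi_1^2+\xi_2^2>\xi_3^2)=2m(\Gamma)\,\E[e^{-\xi_3^2/2}]=\sqrt2\,m(\Gamma).
\]
The argument of Step 2 also shows that $(Y_n,Y_{2n})$ converges in distribution to $(Y,Y')$. Here $Y'$ is built from the same $A$ and another independent copy of it. Convergence in probability would force $Y=Y'$ almost surely. These variables are conditionally independent given $Z$, so $Y$ would be a function of $Z$, which Step 3 excludes. This proves (ii). \hfill$\square$

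\begin{proof}[Proof of Corollary \ref{cor.APP}]
By Fatou's theorem, $U$ has non-tangential limit $\psi(x)$ at almost every $x$. So at almost every point of $\{\psi>0\}$, we have $W_n(x)\to\infty$ and $U_{n,x}\to1$. Hence $\Gamma=\{\psi=0\}$ up to a null set. Lemma \ref{lem.flat} and \eqref{eq.localmean} give $e_n\to\frac2{\sqrt3}m\{\psi>0\}$. Since $\rho(k)\to0$ by the Riemann--Lebesgue lemma, the result follows from \eqref{eq.decomp} and Theorem \ref{thm.lln}(ii).
\end{proof}

\section{Appendix}

\subsection{Compactness of the local processes}

\begin{proof}[Proof of Lemma \ref{lem.K}]
For real $t$, the triangle inequality gives
\begin{equation}\label{eq.Wshift}
\frac1{2(1+t^2)}\le\frac{W_n(x+t/n)}{W_n(x)}\le2(1+t^2).
\end{equation}
With \eqref{eq.var} and \eqref{eq.kernel}, this shows that $g_{n,x}$ satisfies \eqref{eq.K}.

By the mean value inequality, $\E\|g\|_R^2\le C_R$ on $\mathcal K$. So $\mathcal K$ is tight, by Montel's theorem. It is closed, because weak limits of centered Gaussian laws are centered Gaussian and their covariances converge.

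Fix a law in $\mathcal K$. The function $t\mapsto\E[g(t)^2]$ is analytic, and it is not identically zero by \eqref{eq.K}. Its zeros are therefore isolated. At each of them, $g'(t)$ has positive variance. Elsewhere, Bulinskaya's lemma \cite{AW09} excludes multiple zeros. So the real zeros of $g$ are almost surely simple.

Suppose that $g$ has $k$ zeros in $|\zeta|\le R$, with $R\ge1$. Divide $g$ by the corresponding Blaschke product of the disk of radius $8R$. Each factor has modulus at most $1/2$ on the unit disk, so
\[
\max(|g(0)|,|g'(0)|)\le\|g\|_1\le2^{-k}\|g\|_{8R}.
\]
One of $g(0)$ and $g'(0)$ is Gaussian with variance at least $1/4$. Taking logarithms gives $\E[k^2]\le C_R$.

Finally, consider the Lebesgue measure of $\{t\in[0,1]:\E[g(t)^2]\le4\delta\}$ as a function on $\mathcal K$. It is upper semicontinuous, and it decreases to zero with $\delta$. By Dini's theorem, the convergence is uniform. By \eqref{eq.Wshift}, this set, for $g=g_{n,x}$, contains every $t\in[0,1]$ such that $V_n(x+t/n)\le\delta W_n(x+t/n)$. Averaging over $x$ gives \eqref{eq.VW}.
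\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.approx}]
The weights defining $\Phi$ and $\Psi_H$ are continuous and supported in $|\zeta|<R$. Zeros move continuously by Hurwitz's theorem, and a simple real zero stays real by conjugation symmetry. This proves the continuity statement. With Lemma \ref{lem.K}, it shows that $\E[\Phi(g)]$ is a continuous function on $\mathcal K$. Set
\[
\Phi_L(g)=\min\Big(L,\ \inf_{g_1\ne0}\big\{\Phi(g_1)+L\|g-g_1\|_R\big\}\Big).
\]
These functions are $L$-Lipschitz and lie between $0$ and $\Phi$. As $L\to\infty$, they increase to $\Phi$ at its points of continuity. By Dini's theorem, $\E[\Phi_L(g)]\to\E[\Phi(g)]$ uniformly on $\mathcal K$. The argument for $\Psi_H$ is the same.
\end{proof}

\subsection{Convolution estimates}

\begin{proof}[Proof of Lemma \ref{lem.smooth}]
Since $\chi$ is even,
\[
\chi*T(x)-T(x)=\frac12\int\chi(s)\big(T(x+s)+T(x-s)-2T(x)\big)\,m(ds).
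\]
For $|s|\le y$, Harnack's inequality bounds the second difference by $Cs^2y^{-2}U(x,y)$. This range contributes at most $C(a/y)U(x,y)$. For $|s|>y$, we have $\chi(s)\le C(a/y)P_y(s)$. Since $P_y*U(\cdot,y)=U(\cdot,2y)\le2U(\cdot,y)$, this range also contributes at most $C(a/y)U(x,y)$.
\end{proof}

\begin{thebibliography}{BDFZ20}

\bibitem[ADP19]{ADP19} J. Angst, F. Dalmao and G. Poly. On the real zeros of random trigonometric polynomials with dependent coefficients. \emph{Proc. Amer. Math. Soc.} 147 (2019), 205--214.

\bibitem[ANP24]{ANP24} J. Angst, O. Nguyen and G. Poly. Roots of random trigonometric polynomials with general dependent coefficients. arXiv:2409.15057.

\bibitem[AP21]{AP21} J. Angst and G. Poly. Variations on Salem--Zygmund results for random trigonometric polynomials: application to almost sure nodal asymptotics. \emph{Electron. J. Probab.} 26 (2021), no. 156.

\bibitem[APP22]{APP22} J. Angst, T. Pautrel and G. Poly. Real zeros of random trigonometric polynomials with dependent coefficients. \emph{Trans. Amer. Math. Soc.} 375 (2022). arXiv:2102.09653.

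\bibitem[AW09]{AW09} J.-M. Aza\"is and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem[BD21]{BD21} R. Bessonov and S. Denisov. Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials. \emph{J. Funct. Anal.} 280 (2021).

\bibitem[BDFZ20]{BDFZ20} R. Basu, A. Dembo, N. Feldheim and O. Zeitouni. Exponential concentration for zeroes of stationary Gaussian processes. \emph{Int. Math. Res. Not.} (2020).

\bibitem[Bog98]{Bog98} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem[Dun66]{Dun66} J. E. A. Dunnage. The number of real zeros of a random trigonometric polynomial. \emph{Proc. London Math. Soc.} 16 (1966), 53--84.

\bibitem[ELW24]{ELW24} B. Eichinger, M. Luki\'c and H. Woracek. Necessary and sufficient conditions for universality limits. arXiv:2409.18045.

\bibitem[Fla17]{Fla17} H. Flasche. Expected number of real roots of random trigonometric polynomials. \emph{Stochastic Process. Appl.} 127 (2017).

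\bibitem[Gas21a]{Gas21a} L. Gass. Variance of the number of zeros of dependent Gaussian trigonometric polynomials. arXiv:2103.08002.

\bibitem[Gas21b]{Gas21b} L. Gass. Cumulants asymptotics for the zeros counting measure of real Gaussian processes. arXiv:2112.08247.

\bibitem[NS09]{NS09} F. Nazarov and M. Sodin. On the number of nodal domains of random spherical harmonics. \emph{Amer. J. Math.} 131 (2009), 1337--1357.

\bibitem[NV22]{NV22} O. Nguyen and V. Vu. Roots of random functions: a framework for local universality. \emph{Amer. J. Math.} 144 (2022).

\bibitem[NZ19]{NZ19} H. H. Nguyen and O. Zeitouni. Exponential concentration for the number of roots of random trigonometric polynomials. arXiv:1912.12051.

\bibitem[Pau20]{Pau20} T. Pautrel. New asymptotics for the mean number of zeros of random trigonometric polynomials with strongly dependent Gaussian coefficients. \emph{Electron. Commun. Probab.} 25 (2020).

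\bibitem[Pir19]{Pir19} A. Pirhadi. Real zeros of random trigonometric polynomials with pairwise equal blocks of coefficients. arXiv:1905.13349.

\bibitem[RS91]{RS91} S. Richter and C. Sundberg. A formula for the local Dirichlet integral. \emph{Michigan Math. J.} 38 (1991), 355--379.

\bibitem[SW86]{SW86} B. Simon and T. Wolff. Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. \emph{Comm. Pure Appl. Math.} 39 (1986), 75--90.

\bibitem[SZ54]{SZ54} R. Salem and A. Zygmund. Some properties of trigonometric series whose terms have random signs. \emph{Acta Math.} 91 (1954), 245--301.

\bibitem[Zyg]{Zyg} A. Zygmund. \emph{Trigonometric Series}, third edition. Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
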